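\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\gP}{\mathbf{P}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\et}{^{\star}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Optimal constants in Wasserstein distance]{Optimal constants for estimation and selection in Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

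\begin{abstract}
We wish to estimate the distribution of an $n$-sample on a bounded subset of $\R^{d}$ with the help of $M$ candidates, none of which needs to be correct. The loss is the squared Wasserstein distance $W_{2}^{2}$. We look for the smallest $C$ such that the loss of some estimator is at most $C$ times that of the best candidate, up to a vanishing remainder that does not depend on $d$. We prove that $C=2$ for unrestricted estimators, that $C=3$ for estimators which return a candidate and are assessed in expectation, and that $C=5$ when the latter must succeed with high probability. These constants are attained with a remainder of the optimal order $\sqrt{(\log M)/n}$, and with such a remainder none of them can be improved in any fixed dimension $d\ge9$. The constant $5$ is reached by means of explicit tests, which derive from a weak transport problem between two candidates. For unrestricted estimators we also find the optimal constant for $W_{p}^{p}$, for all $p\ge1$ and every norm on $\R^{d}$ with $d>4p$. It equals $\max\{2,2^{p-1}\}$ in the Euclidean case.
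\end{abstract}

\maketitle

\section{Introduction}
Let $X_{1},\ldots,X_{n}$ be i.i.d.\ random variables with an unknown distribution $P\et$, and let $\sM=\{Q_{1},\ldots,Q_{M}\}$ be a finite model. Its elements may be the points of a net in a larger model, or distributions that were fitted to other data. Nothing guarantees that $P\et$ is one of them. Given a loss $\ell$, one therefore asks for an estimator $\widehat P$ that satisfies
\begin{equation}\label{eq-oracle}
\ell(P\et,\widehat P)\le C\,\ell(P\et,\sM)+r_{n}\qquad\text{with}\quad \ell(P\et,\sM)=\min_{j}\ell(P\et,Q_{j})
\end{equation}
for all $P\et$, either in expectation or with high probability. The remainder $r_{n}$ should tend to $0$ and depend on the model and the sample space through $M$ only. The error caused by the constant $C$ does not decrease with $n$, and our aim is to find the smallest possible value of this constant.

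The answer is known for the total variation distance. The minimum distance estimator of \citet{Yat85} takes its values in $\sM$ and achieves $C=3$; see also \citet{DL01}. \citet{BKM19} proved that no estimator with values in $\sM$ does better, while an unrestricted one may achieve $C=2$, in agreement with a lower bound of \citet{CDSS14}. The remainder associated with $C=2$ was brought close to its optimal order by \citet{BBEKM21}, and to this order by \citet{KST26} and \citet{AACSSZ26}. For a random choice in $\sM$ which is assessed in expectation, the best constant is $3-2/M$ \citep{AACS25}.

We consider here the Wasserstein distances $W_{p}$, and above all $W_{2}$. They remain informative when the candidates are singular with respect to $P\et$, which explains their use for fitting and comparing generative models \citep{ACB17,BJGR19}. In high dimension, the empirical measure is of little help. On a bounded subset of $\R^{d}$ with $d>2p$, its distance to $P\et$ may be of order $n^{-1/d}$ \citep{FG15}, and the Wasserstein distance itself cannot be estimated at a substantially better rate \citep{NR22}.

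The distance $W_{1}$ is an integral probability metric. As noted by \citet{BKM19}, the upper bounds $3$ and $2$ carry over to all such metrics; see also \citet{Bar21} and \citet{AMMS26}. The first of these papers raises the question of other losses, and \citet{BBEKM21} expect their method to extend to other distances through the triangle inequality. For the loss $W_{2}^{2}$, this route would lead to the constants $9$ and $4$. To our knowledge, the optimal constants have not been determined for any $p>1$.

We determine them for $p=2$ on Euclidean space. They are given in the following table, and they are smaller than the triangle inequality suggests.
\begin{center}
\medskip
\begin{tabular}{lcc}
\hline
Estimator & $W_{2}^{2}$ & Total variation\\
\hline
Unrestricted & $2$ & $2$\\
With values in $\sM$, in expectation & $3$ & $3$\\
With values in $\sM$, with high probability & $5$ & $3$\\
\hline
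\end{tabular}
\medskip
\end{center}
For the distance $W_{2}$ itself, the high probability constants are thus $\sqrt2$ and $\sqrt5$. The last two lines of the table differ, which does not happen in total variation. For unrestricted estimators we go further and treat all $p\ge1$ and all compact metric spaces. The constant is then given by a moment inequality on the sample space, and it is optimal for every norm on $\R^{d}$ with $d>4p$.

Our selection rule minimizes the largest of a family of pairwise test statistics, as do the estimators of \citet{Yat85} and \citet{Bar21}. For $W_{1}$ on $[0,1]$, the latter uses a Kantorovich potential between two candidates. We use the potential of a different problem, in which the mean displacement of each point is penalized. It belongs to the weak transport problems of \citet{GRST17}. Our two other estimators combine a resampling argument with the minimax theorem and exponential weights. The use of the minimax theorem for producing a weighted family of tests appears in \citet{BKM19}, and \citet{BBEKM21} select the weights by an entropy criterion. The way we update them is the usual exponential form of the approachability strategy of \citet{Bla56}; see \citet{CL06}.

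Some questions are left aside. For estimators with values in $\sM$, we do not identify the optimal constant in probability when $p\notin\{1,2\}$, nor in expectation when $p>2$. In a fixed dimension $2p\le d\le4p$, we do not know the best constants that are compatible with a remainder of order $n^{-1/2}$ whose size may depend on $d$. Among our three procedures, only the selection rule is meant to be computed.

The framework is described in Section~\ref{sect-frame}. Section~\ref{sect-main} contains the estimators and their risk bounds, and Section~\ref{sect-exa} some examples. Optimality is discussed in Section~\ref{sect-lower}. The upper bounds are proven in Section~\ref{sect-pf1} and the remaining results in Section~\ref{sect-pf2}.

\section{The statistical setting and our assumptions}\label{sect-frame}
The observations take their values in a compact metric space $(E,\rho)$ with at least two points. By rescaling, we may assume that its diameter is at most $1$. We denote by $\sP$ the set of Borel probabilities on $E$, and we make no assumption on $P\et\in\sP$. We write $P(f)$ for $\int f\,dP$ and $\|P-Q\|=\sup_{A}|P(A)-Q(A)|$ for the total variation distance. A \emph{simple random probability} is a random element $\gP$ of $\sP$ that takes finitely many values. Its mean $\E[\gP]$ belongs to $\sP$. Estimators are allowed to use an auxiliary randomization which is independent of the data.

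\subsection{The model and the loss}
The model is a family $\sM=\{Q_{1},\ldots,Q_{M}\}\subset\sP$ with $M\ge2$. For a given $p\in[1,+\infty)$, the loss is
\[
\ell(P,Q)=W_{p}^{p}(P,Q)=\min_{\gamma}\int\rho^{p}(x,y)\,d\gamma(x,y)\in[0,1],
\]
where $\gamma$ runs over the couplings of $P$ and $Q$. We recall that $W_{p}$ is a distance and that $\ell$ is convex in each argument \citep{Vil09}. Moreover,
\begin{align}
|\ell(P,Q)-\ell(P',Q)|&\le\|P-P'\|,\label{eq-lipTV}\\
|\ell(P,Q)-\ell(P',Q')|&\le p\left[W_{p}(P,P')+W_{p}(Q,Q')\right].\label{eq-lipW}
\end{align}
The first inequality is obtained by gluing an optimal coupling with a maximal coupling of $P$ and $P'$. The second one holds because $u\mapsto u^{p}$ is $p$-Lipschitz on $[0,1]$.

For each $\eta>0$ there is a measurable map $\varphi:E\to E$ with finite range such that $\rho(x,\varphi(x))\le\eta$ for all $x$. We call the image of $P$ by $\varphi$ its \emph{$\eta$-discretization}. It lies within $W_{p}$-distance $\eta$ of $P$.

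\subsection{Heuristics}
Imagine that $P\et$ is the value of a random probability $\gP$ which is close to some $Q\in\sM$, and which fluctuates around its mean $\overline P$ at a scale too fine for the sample to reveal. The data then look like a sample from $\overline P$, and $\overline P$ is a natural guess. In order to compare it with $\gP$, draw $X$ from $\gP$ and transport it optimally to a point $Y$ with distribution $Q$. Then draw a new point $X'$ from the conditional distribution of $X$ given $Y$, in which $\gP$ has been averaged out. This couples $\gP$ with $\overline P$. The triangle inequality bounds the cost as if the two steps from $X$ to $X'$ were aligned. But $X$ and $X'$ are i.i.d.\ given $Y$, so that in a Euclidean space the quadratic cost is at most doubled. A third step leads from $X'$ to another candidate, and it accounts for the constants $3$ and $5$.

\subsection{The geometry of the sample space}
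Let $\kappa=\kappa_{p}(E)$ be the smallest number such that
\begin{equation}\label{eq-kappa}
\E\left[\rho^{p}(U,U')\right]\le\kappa\,\E\left[\rho^{p}(U,y)\right]
\end{equation}
for all $y\in E$ and all i.i.d.\ random variables $U,U'$ that take finitely many values in $E$. The triangle inequality gives $\kappa\le2^{p}$. Our result on unrestricted estimators involves nothing else. For estimators with values in $\sM$, we use the following condition.

\begin{ass}\label{ass-H}
There is a map $\Phi$ from $E$ to a real Hilbert space such that $\rho^{p}(x,y)=|\Phi(x)-\Phi(y)|^{2}$ for all $x,y\in E$.
\end{ass}

Whenever it holds, we identify $x$ with $\Phi(x)$ and write $|x-y|^{2}$ for $\rho^{p}(x,y)$. The next proposition is proven in Section~\ref{sect-pf-kappa}.

\begin{prop}\label{prop-kappa}
Let $E$ be a subset of a Hilbert space, endowed with the induced distance. Then $\kappa_{p}(E)\le\max\{2,2^{p-1}\}$, with equality if $E$ contains a segment of positive length. Assumption~\ref{ass-H} holds when $p\in[1,2]$.
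\end{prop}

\section{The estimators and their risk bounds}\label{sect-main}

\subsection{A test statistic for two candidates}
Let Assumption~\ref{ass-H} hold and let $Q,Q'\in\sP$ have finite supports $S,S'$. For a coupling $\pi$ of $Q$ and $Q'$ and a pair $(Y,Y')$ with distribution $\pi$, the mean displacement of $y\in S$ is
\[
g_{\pi}(y)=\E_{\pi}\left[Y'-Y\mid Y=y\right].
\]
It depends linearly on $\pi$ since the first marginal is fixed. We choose a coupling $\pi$ that minimizes the convex quadratic function
\begin{equation}\label{eq-weak}
\pi\longmapsto\E_{\pi}\left[|Y'-Y|^{2}\right]+\frac12\,Q\left(|g_{\pi}|^{2}\right)
\end{equation}
and we set $g=g_{\pi}$. The derivative of \eqref{eq-weak} at $\pi$ in the direction of another coupling $\pi'$ is $\pi'(c)-\pi(c)$, where
\[
c(y,y')=|y'-y|^{2}+\scal{g(y)}{y'-y}.
\]
Hence $\pi$ is an optimal coupling for the cost $c$. Linear programming duality provides functions $\alpha$ on $S$ and $\beta$ on $S'$ such that
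\begin{equation}\label{eq-dual}
\alpha(y)+\beta(y')\le c(y,y')\ \text{ on }S\times S',\qquad Q'(\beta)=0,\qquad Q(\alpha)=\pi(c).
\end{equation}
We define
\begin{equation}\label{eq-test}
t_{(Q,Q')}(x)=\min_{y'\in S'}\left[|x-y'|^{2}-\frac{\beta(y')}{2}\right]\qquad\text{for }x\in E.
\end{equation}
The properties of this function, which are proven in Section~\ref{sect-pf-test}, are as follows.

\begin{prop}\label{prop-test}
The function $t=t_{(Q,Q')}$ satisfies $\sup t-\inf t\le1$ and
\begin{equation}\label{eq-sandwich}
\frac12\,\ell(P,Q')-\frac32\,\ell(P,Q)\le P(t)\le\ell(P,Q')\qquad\text{for all }P\in\sP.
\end{equation}
\end{prop}

\subsection{Selecting a candidate}
When all the candidates have finite support, we set
\[
T_{k}=\max_{1\le j\le M}\frac1n\sum_{i=1}^{n}t_{(Q_{j},Q_{k})}(X_{i})
\]
and we denote by $\widehat k$ the smallest index that minimizes $T_{k}$.

\begin{thm}\label{thm-5}
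Let Assumption~\ref{ass-H} hold and let $Q_{1},\ldots,Q_{M}$ have finite supports. For all $P\et\in\sP$ and $\xi>0$, with probability at least $1-e^{-\xi}$,
\[
\ell(P\et,Q_{\widehat k})\le5\,\ell(P\et,\sM)+\sqrt{\frac{8\left[\log(2M)+\xi\right]}{n}}.
\]
\end{thm}

The sizes of the supports do not enter the bound. For arbitrary candidates, one may therefore compute $\widehat k$ from their $\eta$-discretizations with $\eta$ as small as desired. By \eqref{eq-lipW}, this adds at most $6p\eta$ to the right-hand side. If each candidate has at most $N$ atoms, each test is obtained, before seeing the data, from a convex quadratic program in at most $N^{2}$ variables and the dual of a transport problem of the same size.

\subsection{Unrestricted estimators and random choices}
The constant $5$ can be lowered in two ways. The first one is to leave the model.

\begin{thm}\label{thm-2}
Let $\kappa=\kappa_{p}(E)$ and $\epsilon>0$. There exists an estimator $\widehat P$ such that, for all $P\et\in\sP$ and $\xi>0$, with probability at least $1-e^{-\xi}$,
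\[
\ell(P\et,\widehat P)\le\kappa\,\ell(P\et,\sM)+(1+\kappa)\left[\sqrt{\frac{2\log M}{n}}+\sqrt{\frac{\xi}{2n}}\right]+\epsilon.
\]
The expectation of the left-hand side satisfies this bound with $\xi=0$.
\end{thm}

The second one is to pick a candidate at random and to average the loss over this choice. We denote by $\Sigma_{M}$ the set of probability vectors on $\{1,\ldots,M\}$.

\begin{thm}\label{thm-3}
Let Assumption~\ref{ass-H} hold and $\epsilon>0$. There exists a statistic $\widehat\lambda$ with values in $\Sigma_{M}$ such that, for all $P\et\in\sP$ and $\xi>0$, with probability at least $1-e^{-\xi}$,
\[
\sum_{k=1}^{M}\widehat\lambda_{k}\,\ell(P\et,Q_{k})\le3\,\ell(P\et,\sM)+4\left[\sqrt{\frac{2\log M}{n}}+\sqrt{\frac{\xi}{2n}}\right]+\epsilon.
\]
The expectation of the left-hand side, which is the risk of a candidate drawn according to $\widehat\lambda$, satisfies this bound with $\xi=0$.
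\end{thm}

By convexity, these bounds also apply to the mixture $\sum_{k}\widehat\lambda_{k}Q_{k}$.

Both theorems come from the same procedure, which we describe when $E$ is finite. The general case follows by discretization, and this is where $\epsilon$ comes from. We introduce a set $\sD$ of decisions, a loss $L$ on $\sP\times\sD$ and a constant $C$ in one of two ways:
\begin{enumerate}[label=(\Alph*)]
\item\label{case-A} $\sD=\sP$, $L(P,D)=\ell(P,D)$ and $C$ is any constant for which \eqref{eq-kappa} holds;
\item\label{case-B} under Assumption~\ref{ass-H}, $\sD=\Sigma_{M}$, $L(P,D)=\sum_{k}D_{k}\ell(P,Q_{k})$ and $C=3$.
\end{enumerate}

\begin{prop}\label{prop-cert}
Let $E$ be finite and let $w\in\Sigma_{M}$ have positive entries. In both cases, there exist $D_{w}\in\sD$ and functions $f_{w,1},\ldots,f_{w,M}$ on $E$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{cert-1} $L(P,D_{w})\le C\ell(P,Q_{j})+P(f_{w,j})$ for all $P\in\sP$ and all $j$;
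\item\label{cert-2} $\sum_{j}w_{j}f_{w,j}(x)\le0$ for all $x\in E$;
\item\label{cert-3} $-C\le f_{w,j}\le2+C$ and $\max f_{w,j}-\min f_{w,j}\le1+C$ for all $j$.
\end{enumerate}
\end{prop}

Property~\ref{cert-1} bounds the excess loss with respect to $Q_{j}$ by an expectation, which a single observation estimates without bias. We give more weight to the indices for which these estimates have been large. Starting from the uniform vector $w^{1}$, we define $w^{i+1}\in\Sigma_{M}$ by
\begin{equation}\label{eq-update}
w^{i+1}_{j}\propto w^{i}_{j}\exp\left[\tau f_{w^{i},j}(X_{i})\right]\qquad\text{with}\quad\tau=\frac{1}{1+C}\sqrt{\frac{2\log M}{n}},
\end{equation}
and we return $\widehat D=n^{-1}\sum_{i=1}^{n}D_{w^{i}}$. This is $\widehat P$ in case~\ref{case-A} and $\widehat\lambda$ in case~\ref{case-B}.

\section{Examples}\label{sect-exa}

\begin{exa}[Generative models]
Let $E\subset\R^{d}$ be endowed with the Euclidean distance and $p=2$. For $\theta\in[0,1]^{m}$, let $Q_{\theta}$ be the distribution of an $E$-valued random variable $G_{\theta}(Z)$, where $Z$ has a known distribution. Assume that, for some $K\ge2$,
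\[
\E\left[|G_{\theta}(Z)-G_{\theta'}(Z)|^{2}\right]\le K^{2}|\theta-\theta'|_{\infty}^{2}\qquad\text{for all }\theta,\theta'.
\]
A regular grid with $\lceil K\sqrt n\rceil^{m}$ points approximates each $Q_{\theta}$ within $W_{2}$-distance $n^{-1/2}$. Theorem~\ref{thm-2} and \eqref{eq-lipW} then give an estimator such that
\[
\E\left[W_{2}^{2}(P\et,\widehat P)\right]\le2\inf_{\theta}W_{2}^{2}(P\et,Q_{\theta})+c\sqrt{\frac{m\log(Kn)}{n}}
\]
for all $P\et\in\sP$, where $c$ is a numerical constant. The dimension $d$ plays no role.
\end{exa}

\begin{exa}[Curved spaces]
Among geodesic spaces, inequality \eqref{eq-kappa} with $p=\kappa=2$ characterizes nonnegative curvature in the sense of Alexandrov \citep{Stu99}. Theorem~\ref{thm-2} thus holds for $W_{2}^{2}$ with the constant $2$ on spheres and flat tori.
\end{exa}

\begin{exa}[Other norms]\label{exa-norm}
Let $E$ be a ball of a normed space, centered at $0$. If $\kappa_{2}(E)\le2$, then \eqref{eq-kappa} with $y=0$ and $U$ uniform on $\{\pm u,\pm v\}$ gives $|u+v|^{2}+|u-v|^{2}\le2|u|^{2}+2|v|^{2}$. Applying this to $(u\pm v)/2$ yields the reverse inequality, so the norm is Euclidean. At the other extreme, for the supremum norm on $\R^{d}$, taking $U$ uniform on the vertices of a cube shows that $\kappa_{p}(E)\ge2^{p}(1-2^{-d})$.
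\end{exa}

\section{Optimality of the bounds}\label{sect-lower}

\subsection{The leading constants}
The following result is proven in Section~\ref{sect-pf-lower}.

\begin{thm}\label{thm-lower}
Let $E$ be the closed ball of radius $1/2$ for some norm on $\R^{d}$, $\kappa=\kappa_{p}(E)$, $\delta\in(0,1/2)$ and $C\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{low-1} If $C<\kappa$, there exist $M\ge2$ and $c>0$ with the following property. For each $n\ge1$ there is a model $\sM$ with $M$ elements such that every estimator $\widehat P$ satisfies, for some $P\et\in\sP$,
\begin{equation}\label{eq-lower}
\P\left[\ell(P\et,\widehat P)\ge C\,\ell(P\et,\sM)+c\,n^{-2p/d}\right]\ge1-\delta.
\end{equation}
\item\label{low-2} If $C<1+\kappa$, the same is true for estimators with values in $\sM$.
\item\label{low-3} If $C<(3^{p}+1)/2$, the same is true for estimators with values in $\sM$, with $M=2$ and with $1/2-\delta$ in place of $1-\delta$.
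\end{enumerate}
For the Euclidean norm, $M$ and $c$ can be chosen independently of $d$.
\end{thm}

The term $n^{-2p/d}$ is at least $e^{-2p}$ when $d\ge\log n$, and it is of larger order than $n^{-1/2}$ when $d>4p$ is fixed. Since $\delta$ is arbitrary, \ref{low-1} and \ref{low-2} also provide lower bounds in expectation with the same critical constants. Let us say that \eqref{eq-oracle} can be achieved \emph{with high probability} if it can be achieved at every confidence level smaller than $1$, with a remainder that may depend on this level. Proposition~\ref{prop-kappa} and Theorems~\ref{thm-5} to~\ref{thm-lower} then give the result announced in the introduction.

\begin{cor}\label{cor-main}
Let $E$ be the Euclidean ball of radius $1/2$ in $\R^{d}$ and $\ell=W_{2}^{2}$. The smallest constant $C$ for which \eqref{eq-oracle} can be achieved for all $d$ and all finite models, with a remainder that is free of $d$ and tends to $0$ for each $M$, is
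\begin{itemize}
\item $2$ for unrestricted estimators, in expectation or with high probability;
\item $3$ for estimators with values in $\sM$, in expectation;
\item $5$ for estimators with values in $\sM$, with high probability.
\end{itemize}
The same constants are optimal in each fixed dimension $d\ge9$ if the remainder is required to be $O(n^{-1/2})$ for each $M$.
\end{cor}

The first two statements remain true for $W_{p}^{p}$ with $p\in[1,2]$, the condition on the dimension being $d>4p$. For $p>2$, the first one holds with $2^{p-1}$ in place of $2$. More generally, $\kappa_{p}(E)$ is the optimal constant for unrestricted estimators, with a remainder $O(n^{-1/2})$, for every norm in dimension $d>4p$. By Example~\ref{exa-norm}, in dimension $d\ge9$ the constant $2$ is therefore attainable for $W_{2}^{2}$ only if the norm is Euclidean.

Some restriction on the dimension is necessary. When $d<2p$, the empirical measure has a risk $O(n^{-1/2})$ \citep{FG15}, so that \eqref{eq-oracle} holds with $C=0$.

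\subsection{The remainder}
The order $\sqrt{(\log M)/n}$ cannot be improved, even when the model contains $P\et$. The proof is given in Section~\ref{sect-pf-rem}.

\begin{prop}\label{prop-rem}
Let $M=2^{k}$ with $1\le k\le4n$, and let $E$ be the Euclidean ball of radius $1/2$ in $\R^{2k}$. There is a model $\sM$ with $M$ elements such that every estimator satisfies
\[
\max_{P\et\in\sM}\E\left[\ell(P\et,\widehat P)\right]\ge\frac{2^{-3p/2}}{12}\sqrt{\frac kn}.
\]
\end{prop}

\section{Proofs of Theorems~\ref{thm-5}, \ref{thm-2} and~\ref{thm-3}}\label{sect-pf1}

\subsection{Proof of Theorem~\ref{thm-5}}
Let $j$ be such that $\ell(P\et,Q_{j})=\ell(P\et,\sM)$. We write $t_{j,k}$ for $t_{(Q_{j},Q_{k})}$ and $P_{n}$ for the empirical measure, and we set $z=\sqrt{[\log(2M)+\xi]/(2n)}$. Each test function takes its values in an interval of length $1$. By Hoeffding's inequality and a union bound over $2M$ events, with probability at least $1-e^{-\xi}$,
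\[
P\et(t_{j,k})\le P_{n}(t_{j,k})+z\quad\text{and}\quad P_{n}(t_{k,j})\le P\et(t_{k,j})+z\qquad\text{for all }k.
\]
On this event, the upper bound in \eqref{eq-sandwich} gives $T_{j}\le\ell(P\et,Q_{j})+z$. The lower bound in \eqref{eq-sandwich} and the inequality $T_{\widehat k}\le T_{j}$ then give
\begin{align*}
\ell(P\et,Q_{\widehat k})&\le3\ell(P\et,Q_{j})+2P\et(t_{j,\widehat k})\\
&\le3\ell(P\et,Q_{j})+2T_{\widehat k}+2z\le5\ell(P\et,Q_{j})+4z.
\end{align*}

\subsection{Proofs of Theorems~\ref{thm-2} and~\ref{thm-3}}
We take $C=\kappa$ in case~\ref{case-A} and $C=3$ in case~\ref{case-B}. Assume first that $E$ is finite. Let $f_{i,j}=f_{w^{i},j}$ and $S_{j}=\sum_{i=1}^{n}f_{i,j}(X_{i})$. By \eqref{eq-update},
\[
\frac1M\sum_{j=1}^{M}e^{\tau S_{j}}=\prod_{i=1}^{n}\Biggl[\sum_{j=1}^{M}w^{i}_{j}e^{\tau f_{i,j}(X_{i})}\Biggr].
\]
By Proposition~\ref{prop-cert}, the function $j\mapsto f_{i,j}(X_{i})$ has a nonpositive mean under $w^{i}$ and takes its values in an interval of length $2(1+C)$. Hoeffding's lemma bounds each factor by $\exp[\tau^{2}(1+C)^{2}/2]$. Hence, for all $j$ and all values of the data,
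\[
S_{j}\le\frac{\log M}{\tau}+\frac{n\tau(1+C)^{2}}{2}=(1+C)\sqrt{2n\log M}.
\]
Let $j$ be such that $\ell(P\et,Q_{j})=\ell(P\et,\sM)$, and set
\[
Z=\sum_{i=1}^{n}\left[P\et(f_{i,j})-f_{i,j}(X_{i})\right].
\]
The convexity of $L(P\et,\cdot)$ and Proposition~\ref{prop-cert}-\ref{cert-1} imply that
\begin{align*}
L(P\et,\widehat D)&\le C\ell(P\et,\sM)+\frac{S_{j}+Z}{n}\\
&\le C\ell(P\et,\sM)+(1+C)\sqrt{\frac{2\log M}{n}}+\frac Zn.
\end{align*}
The function $f_{i,j}$ is determined by $X_{1},\ldots,X_{i-1}$. Thus $Z$ is a sum of martingale differences, each of which lies in a predictable interval of length $1+C$. It follows that $\E[Z]=0$ and, by the Azuma--Hoeffding inequality, that $Z\le(1+C)\sqrt{n\xi/2}$ with probability at least $1-e^{-\xi}$. This proves both theorems, with $\epsilon=0$, when $E$ is finite.

In the general case, we apply the procedure to $\varphi(X_{1}),\ldots,\varphi(X_{n})$ and to the $\eta$-discretizations of the candidates. Inequality \eqref{eq-kappa} and Assumption~\ref{ass-H} pass to the finite set $\varphi(E)$. By \eqref{eq-lipW}, returning to the original distributions costs at most $2p\eta(1+C)$, which is not larger than $\epsilon$ for $\eta$ small enough.

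\subsection{Proof of Proposition~\ref{prop-test}}\label{sect-pf-test}
For all $x,x',y'\in E$ we have $|x-y'|^{2}\le|x'-y'|^{2}+1$, hence $t(x)\le t(x')+1$. Integrating the inequality $t(x)\le|x-y'|^{2}-\beta(y')/2$ with respect to an optimal coupling of $P$ and $Q'$, and using $Q'(\beta)=0$, we get $P(t)\le\ell(P,Q')$.

We turn to the lower bound. Let $e(y)=\E_{\pi}[|Y'-Y|^{2}\mid Y=y]$, so that \eqref{eq-dual} gives
\begin{equation}\label{eq-alpha}
Q(\alpha)=\pi(c)=Q(e)+Q(|g|^{2}).
\end{equation}
Fix $x\in E$, $y\in S$ and $y'\in S'$, and set $u=x-y$ and $v=y'-y$. Then
\[
H(x,y):=\E_{\pi}\left[|x-Y'|^{2}\mid Y=y\right]=|u|^{2}-2\scal{u}{g(y)}+e(y).
\]
Expanding the squares, one checks the identity
\[
3|u|^{2}+2|u-v|^{2}-c(y,y')+\frac{|g(y)|^{2}}{4}+e(y)-H(x,y)=\left|2u-v+\frac{g(y)}{2}\right|^{2}.
\]
The right-hand side is nonnegative. We bound $c(y,y')$ from below by $\alpha(y)+\beta(y')$ and minimize over $y'$. This gives
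\[
H(x,y)\le3|x-y|^{2}+2t(x)-\alpha(y)+e(y)+\frac{|g(y)|^{2}}{4}.
\]
Let $(X,Y)$ be an optimal coupling of $P$ and $Q$. Given $(X,Y)$, draw $Y'$ from the conditional distribution of $\pi$ at $Y$. Then $(X,Y')$ is a coupling of $P$ and $Q'$, and \eqref{eq-alpha} yields
\[
\ell(P,Q')\le\E\left[H(X,Y)\right]\le3\ell(P,Q)+2P(t)-\frac34\,Q(|g|^{2}).
\]
This completes the proof of \eqref{eq-sandwich}.

\subsection{Proof of Proposition~\ref{prop-cert}}
The geometry enters through the following lemma, which is proven in Section~\ref{sect-pf-lem}.

\begin{lem}\label{lem-resample}
Let $E$ be finite and let $\gP_{1},\ldots,\gP_{M}$ be simple random probabilities with the same mean $\overline P$. Then
\begin{equation}\label{eq-two}
\E\left[\ell(\gP_{j},\overline P)\right]\le\kappa_{p}(E)\,\E\left[\ell(\gP_{j},Q_{j})\right]\qquad\text{for all }j.
\end{equation}
Under Assumption~\ref{ass-H} we also have, for all $w\in\Sigma_{M}$,
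\begin{equation}\label{eq-three}
\sum_{j,k}w_{j}w_{k}\,\E\left[\ell(\gP_{j},Q_{k})\right]\le3\sum_{j}w_{j}\,\E\left[\ell(\gP_{j},Q_{j})\right].
\end{equation}
\end{lem}

\noindent\emph{Choice of $D_{w}$.}
The sets $\sP$ and $\sD$ are finite-dimensional simplices. The function
\[
F_{j}(P,D)=L(P,D)-C\ell(P,Q_{j})
\]
is continuous, convex in $D$, and takes its values in $[-C,1]$. By \eqref{eq-lipTV}, it is $(1+C)$-Lipschitz in $P$ for the total variation distance. Let
\[
\overline F_{j}(P,D)=\sup\left\{\E\left[F_{j}(\gP,D)\right]:\ \gP\text{ simple},\ \E[\gP]=P\right\}\ge F_{j}(P,D).
\]
For a fixed $D$, the pairs $(\E[\gP],\E[F_{j}(\gP,D)])$ describe the convex hull of the graph of $F_{j}(\cdot,D)$, which is compact. Hence $\overline F_{j}(\cdot,D)$ is finite, concave and upper semicontinuous. For a fixed $P$, the function $\overline F_{j}(P,\cdot)$ is a supremum of continuous convex functions, so it is convex and lower semicontinuous.

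Let $G=\sum_{j}w_{j}\overline F_{j}$. Lemma~\ref{lem-resample} shows that, for all $P\in\sP$, we have $G(P,P)\le0$ in case~\ref{case-A} and $G(P,w)\le0$ in case~\ref{case-B}. Since $\sP$ and $\sD$ are compact and convex, the minimax theorem of \citet{Sio58} gives
\[
\min_{D\in\sD}\max_{P\in\sP}G(P,D)=\max_{P\in\sP}\min_{D\in\sD}G(P,D)\le0.
\]
We take for $D_{w}$ a minimizer in the left-hand side.

\smallskip
\noindent\emph{Choice of the functions.}
We use the following form of the separation theorem \citep[Theorem~31.1]{Roc70}. If $\phi\le\psi$ are finite functions on a nonempty finite-dimensional convex set, with $\phi$ concave and $\psi$ convex, then there is an affine function $a$ such that $\phi\le a\le\psi$.

The functions $\phi_{j}=w_{j}\overline F_{j}(\cdot,D_{w})$ are concave and their sum is nonpositive. There is therefore an affine function $a_{1}$ between $\phi_{1}$ and $-\sum_{j\ge2}\phi_{j}$. The functions $a_{1},\phi_{2},\ldots,\phi_{M}$ are again concave with a nonpositive sum. Treating each index in turn, we obtain affine functions $a_{j}\ge\phi_{j}$ with $\sum_{j}a_{j}\le0$. Let $f_{j}(x)=a_{j}(\delta_{x})/w_{j}$, where $\delta_{x}$ is the Dirac mass at $x$. Then $a_{j}(P)=w_{j}P(f_{j})$, so that these functions satisfy \ref{cert-1} and \ref{cert-2}. Besides, $f_{j}(x)\ge F_{j}(\delta_{x},D_{w})\ge-C$.

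\smallskip
\noindent\emph{Truncation.}
If $\min f_{j}\ge1$, we set $f_{w,j}=1$. This preserves \ref{cert-1} because $F_{j}\le1$. Otherwise, let $x_{0}$ be a minimizer of $f_{j}$ and set
\[
f_{w,j}=\min\left\{f_{j},\,f_{j}(x_{0})+1+C\right\}.
\]
Let $A=\{f_{w,j}<f_{j}\}$. Given $P\in\sP$, let $P'$ be obtained from $P$ by moving the mass of $A$ to $x_{0}$. Then $\|P-P'\|=P(A)$ and
\begin{align*}
F_{j}(P,D_{w})&\le F_{j}(P',D_{w})+(1+C)P(A)\\
&\le P'(f_{j})+(1+C)P(A)=P(f_{w,j}),
\end{align*}
so \ref{cert-1} still holds. In both situations \ref{cert-3} is satisfied, and \ref{cert-2} is preserved since $f_{w,j}\le f_{j}$.

\subsection{Proof of Lemma~\ref{lem-resample}}\label{sect-pf-lem}
For each value $P$ of $\gP_{j}$, choose an optimal coupling $\gamma_{j,P}$ of $P$ and $Q_{j}$. The average $\gamma_{j}=\E[\gamma_{j,\gP_{j}}]$ is a coupling of $\overline P$ and $Q_{j}$, and its cost is $\E[\ell(\gP_{j},Q_{j})]$. We write
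\[
\gamma_{j}(x,y)=Q_{j}(y)K_{j}(y,x)=\overline P(x)K_{j}^{*}(x,y)
\]
for Markov kernels $K_{j}$ and $K_{j}^{*}$, so that $Q_{j}K_{j}=\overline P$ and $\overline PK_{j}^{*}=Q_{j}$. For any Markov kernel $R$, the first and third marginals of $\gamma_{j,P}(x,y)R(y,z)$ are $P$ and $Q_{j}R$. Averaging over $P$, we obtain
\begin{equation}\label{eq-glue}
\E\left[\ell(\gP_{j},Q_{j}R)\right]\le\sum_{x,y,z}\gamma_{j}(x,y)R(y,z)\rho^{p}(x,z).
\end{equation}
For $R=K_{j}$, the right-hand side equals
\[
\sum_{y}Q_{j}(y)\sum_{x,z}K_{j}(y,x)K_{j}(y,z)\rho^{p}(x,z).
\]
Applying \eqref{eq-kappa} for each $y$ gives \eqref{eq-two}.

To prove \eqref{eq-three}, consider a Markov chain $X,V,X',V'$, where $V=(J,Y)$ and $V'=(J',Y')$, with distribution
\[
\P\left[X=x,V=(j,y),X'=x',V'=(k,y')\right]=w_{j}\gamma_{j}(x,y)K_{j}(y,x')\,w_{k}K_{k}^{*}(x',y').
\]
All the $\gamma_{j}$ have the same first marginal $\overline P$. It follows that $(X,V)$, $(X',V)$ and $(X',V')$ have the same distribution. In particular, $X$ and $X'$ are i.i.d.\ given $V$, while $V$ and $V'$ are i.i.d.\ given $X'$. By \eqref{eq-glue} with $R=K_{j}K_{k}^{*}$, the left-hand side of \eqref{eq-three} is at most $\E|X-Y'|^{2}$. The right-hand side is $3\sigma$ with $\sigma=\E|X-Y|^{2}$.

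The inequality $\E|X-Y'|^{2}\le3\sigma$ is an instance of the Markov type property of Hilbert spaces \citep{Bal92}, and we give a direct proof. Let $m=\E[X\mid V]$, $v=\E|X-m|^{2}$ and $b=\E|Y-m|^{2}$, so that $\sigma=v+b$. Since $X$ and $Y'$ are independent given $V$,
\[
\E|X-Y'|^{2}=v+\E|m-Y'|^{2}.
\]
Given $X'$, the variables $m-X'$ and $Y'-X'$ are independent. Their conditional means are $A$ and $A+B$, where $A=\E[m-X'\mid X']$ and $B=\E[Y-m\mid X']$. Therefore
\[
\E|m-Y'|^{2}=v+\sigma-2\,\E\scal{A}{A+B}\le v+\sigma+\frac{\E|B|^{2}}{2}\le v+\sigma+\frac b2,
\]
and finally $\E|X-Y'|^{2}\le2v+\sigma+b/2\le3\sigma$.

\section{Remaining proofs}\label{sect-pf2}

\subsection{Proof of Proposition~\ref{prop-kappa}}\label{sect-pf-kappa}
By a theorem of \citet{Sch38}, a Hilbert space endowed with the distance $|x-y|^{s}$, $0<s\le1$, embeds isometrically into a Hilbert space. Taking $s=p/2$ gives Assumption~\ref{ass-H} for $p\le2$. In this case
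\[
\E|\Phi(U)-\Phi(U')|^{2}=2\,\E|\Phi(U)-\E\Phi(U)|^{2}\le2\,\E|\Phi(U)-\Phi(y)|^{2},
\]
so $\kappa\le2$. For $p>2$, let $\mu$ be the distribution of $U$. The linear map which sends a Hilbert-valued function $f$ to $(u,u')\mapsto f(u)-f(u')$ has norm at most $\sqrt2$ from $L_{2}(\mu)$ to $L_{2}(\mu\otimes\mu)$, and at most $2$ between the corresponding $L_{\infty}$ spaces. These bounds hold for complex Hilbert spaces as well. By the Riesz--Thorin theorem, its norm between the $L_{p}$ spaces is at most $2^{1-1/p}$. Taking $f(u)=u-y$ gives $\kappa\le2^{p-1}$.

Assume now that $E$ contains $y-e$, $y$ and $y+e$ with $e\ne0$. If $U$ is uniform on $\{y-e,y+e\}$, then \eqref{eq-kappa} gives $\kappa\ge2^{p-1}$. If $U=y+e$ with probability $q>0$ and $U=y$ otherwise, it gives $\kappa\ge2(1-q)$, and we let $q$ tend to $0$.

\subsection{Proof of Theorem~\ref{thm-lower}}\label{sect-pf-lower}
We place many independent copies of a small configuration in $E$, so that the sample is unlikely to visit any of them twice. This birthday argument is also the basis of the total variation bounds of \citet{CDSS14} and \citet{BKM19}, which \citet{AACS25} extended to mixtures of many candidates.

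\begin{lem}\label{lem-hide}
Let $\gR_{1},\ldots,\gR_{N}$ be independent simple random probabilities, $\gP=N^{-1}\sum_{i}\gR_{i}$ and $\overline P=\E[\gP]$. Then $\|\E[\gP^{\otimes n}]-\overline P^{\otimes n}\|\le n^{2}/(2N)$.
\end{lem}

\begin{proof}
Expand both measures as averages over $(i_{1},\ldots,i_{n})\in\{1,\ldots,N\}^{n}$. By independence, the terms with distinct indices coincide. The other terms have total weight at most $\binom n2/N$.
\end{proof}

We always take for $N$ the smallest multiple of $M$ which is at least $n^{2}/\delta$. Lemma~\ref{lem-hide} then has the following consequence. If an event determined by the estimator has probability at least $q$ when the data are i.i.d.\ with distribution $\overline P$, it has probability at least $q-\delta/2$ when their distribution $P\et$ is a suitable value of $\gP$.

We also use the fact that, for every $K\ge1$, the ball of radius $1/4$ contains $K$ points at mutual distances at least $K^{-1/d}/4$. This follows from a comparison of volumes, applied to a maximal separated set. We denote the norm by $|\cdot|$.

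\smallskip
\noindent\emph{The construction for \ref{low-1} and \ref{low-2}.}
Given vectors $u_{l}$ of norm at most $1$, indexed by $l\in\Z/L\Z$ and not necessarily distinct, let
\[
a=\frac1{L^{2}}\sum_{l,l'}|u_{l}-u_{l'}|^{p}\qquad\text{and}\qquad b=\frac1L\sum_{l}|u_{l}|^{p}.
\]
Approximating the distribution of $U-y$ in \eqref{eq-kappa} by one with rational weights, we can choose them in such a way that $a,b>0$ and $a/b$ is as close to $\kappa$ as we wish. For the Euclidean norm, Section~\ref{sect-pf-kappa} shows that they can be taken on a line, independently of $d$.

Let $r=(NL)^{-1/d}/4$ and $s=r/4$. Choose points $z_{i,l}$, for $1\le i\le N$ and $l\in\Z/L\Z$, in the ball of radius $1/4$ and at mutual distances at least $r$. We call the closed ball of radius $s$ around $z_{i,l}$ the \emph{site} $(i,l)$. The sites are contained in $E$. Their diameters are at most $r/2$ and their mutual distances are at least $r/2$. Split $\{1,\ldots,N\}$ into classes $I_{1},\ldots,I_{M}$ of equal size. Each of the following probabilities gives mass $1/(NL)$ to every site.
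\begin{itemize}
\item On each site $(i,l)$, the probability $\overline P$ shares this mass equally between the $L$ points $z_{i,l}+su_{l'}$, $l'\in\Z/L\Z$.
\item The candidate $Q_{j}$ puts it at $z_{i,l}$ if $i\in I_{j}$, and agrees with $\overline P$ on the other sites.
\item The random probability $\gP_{j}$ puts it at $z_{i,l}+su_{l+\sigma_{i}}$ if $i\in I_{j}$, and agrees with $\overline P$ on the other sites. The shifts $\sigma_{i}$ are independent and uniform on $\Z/L\Z$.
\end{itemize}
Each $\gP_{j}$ has the form required by Lemma~\ref{lem-hide} and has mean $\overline P$.

Between two of these probabilities there is an optimal coupling that moves no mass from one site to another. Indeed, given any coupling, each site sends to the other sites as much mass as it receives from them. These two masses can be matched within the site, at a cost per unit of mass that is not larger. Setting $h=s^{p}/M$, we deduce that every value $P$ of $\gP_{j}$ satisfies
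\begin{equation}\label{eq-values}
\ell(P,Q_{j})=bh,\quad\ell(P,\overline P)=ah,\quad\ell(P,Q_{k})=(a+b)h\ \text{ for }k\ne j.
\end{equation}
Since $N\le(M+1/\delta)n^{2}$, we have $h\ge c_{0}n^{-2p/d}$, where $c_{0}>0$ depends on $p,L,M$ and $\delta$ only.

\smallskip
\noindent\emph{Proof of \ref{low-2}.}
Choose the $u_{l}$ such that $a+b>Cb$, and take $M\ge2/\delta$. When the data have distribution $\overline P$, there is an index $j$ such that $\widehat P\ne Q_{j}$ with probability at least $1-\delta/2$. This event therefore has probability at least $1-\delta$ for some value $P\et$ of $\gP_{j}$. On it, \eqref{eq-values} gives
\[
\ell(P\et,\widehat P)=C\ell(P\et,\sM)+(a+b-Cb)h.
\]

\smallskip
\noindent\emph{Proof of \ref{low-1}.}
Choose the $u_{l}$ and $\theta\in(0,1)$ such that $(1-\theta)^{p}a>Cb$. For $R\in\sP$, let $J(R)$ be the set of indices $j$ such that $\ell(P,R)<(1-\theta)^{p}ah$ for at least one value $P$ of $\gP_{j}$. We claim that
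\begin{equation}\label{eq-few}
\operatorname{Card}J(R)\le(2/\theta)^{p}.
\end{equation}
We may assume that $J(R)$ is not empty. Then $\ell(R,\overline P)\le2^{p}ah$ by \eqref{eq-values} and the triangle inequality. Let $(Z,X)$ be an optimal coupling of $R$ and $\overline P$, let $\Gamma_{j}$ be the union of the sites $(i,l)$ with $i\in I_{j}$, and set
\[
e_{j}=\E\left[|Z-X|^{p}\mathbf 1_{X\in\Gamma_{j}}\right],\qquad\text{so that}\quad\sum_{j}e_{j}\le2^{p}ah.
\]
Let $P$ be a value of $\gP_{j}$ and let $\phi$ be the distance to its support, which is a $1$-Lipschitz function. For a point of a site contained in $\Gamma_{j}$, this distance is attained at the only atom of $P$ in that site. Hence $\E[\phi^{p}(X)\mathbf 1_{X\in\Gamma_{j}}]=ah$, and Minkowski's inequality gives
\[
W_{p}(P,R)\ge\left(\E\left[\phi^{p}(Z)\mathbf 1_{X\in\Gamma_{j}}\right]\right)^{1/p}\ge(ah)^{1/p}-e_{j}^{1/p}.
\]
It follows that $e_{j}>\theta^{p}ah$ for all $j\in J(R)$, which proves \eqref{eq-few}.

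Now take $M\ge(2/\delta)(2/\theta)^{p}$. When the data have distribution $\overline P$, \eqref{eq-few} provides an index $j$ such that $j\notin J(\widehat P)$ with probability at least $1-\delta/2$. This event has probability at least $1-\delta$ for some value $P\et$ of $\gP_{j}$. On it,
\[
\ell(P\et,\widehat P)\ge C\ell(P\et,\sM)+\left[(1-\theta)^{p}a-Cb\right]h.
\]

\smallskip
\noindent\emph{Proof of \ref{low-3}.}
Choose an integer $L$ such that
\[
B:=1+(3^{p}-1)\left(\frac12-\frac1{2L}\right)>C.
\]
We first work on the segment $[0,8L]$. Let $\mu$ be uniform on its $4L$ odd integers. Let $\nu_{1}$ be the image of $\mu$ when each odd integer is sent to its neighbour in $4\Z$, and $\nu_{2}$ its image when each is sent to its neighbour in $4\Z+2$. The atoms of $\nu_{1}$ and $\nu_{2}$ have mass $1/(2L)$, except for the endpoints $0$ and $8L$, which have mass $1/(4L)$ under $\nu_{1}$.

For $j\in\{1,2\}$ we define a random probability $\boldsymbol\mu_{j}$ as follows. Draw $A$ uniformly from $\{2,6\}$ if $j=1$ and from $\{0,4\}$ if $j=2$. Move each interior atom of $\nu_{j}$ by one unit towards the nearest point of $8\Z+A$, and move each atom at an endpoint by one unit inwards. An interior atom goes to the left or to the right with equal probabilities, so $\E[\boldsymbol\mu_{j}]=\mu$. By construction, $\boldsymbol\mu_{j}$ can be transported to $\nu_{j}$ by moves of length $1$.

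On the other hand, every atom of $\nu_{3-j}$ is at distance at least $1$ from the support of $\boldsymbol\mu_{j}$. The atoms of $\nu_{3-j}$ that lie outside $8\Z+A$ have total mass $1/2$. The adjacent atoms of $\nu_{j}$ move away from them, except when one of these is an endpoint, and this exception concerns at most one atom of $\nu_{3-j}$. Hence a mass at least $1/2-1/(2L)$ of $\nu_{3-j}$ is at distance at least $3$ from the support of $\boldsymbol\mu_{j}$.

Let $r=N^{-1/d}/4$ and $s=r/(32L)$. Choose a unit vector $e$ and points $z_{1},\ldots,z_{N}$ in the ball of radius $1/4$ at mutual distances at least $r$. The maps $x\mapsto z_{i}+sxe$ send $[0,8L]$ to segments of $E$ whose mutual distances are at least $r/2\ge3s$. Let $Q_{j}$ be the average of the $N$ images of $\nu_{j}$, and $\gP_{j}$ the average of the images of $N$ independent copies of $\boldsymbol\mu_{j}$. Then $\gP_{1}$ and $\gP_{2}$ have the same mean $\overline P$, and every value $P$ of $\gP_{j}$ satisfies
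\[
\ell(P,Q_{j})\le s^{p}\qquad\text{and}\qquad\ell(P,Q_{3-j})\ge Bs^{p}.
\]
When the data have distribution $\overline P$, there is an index $j$ such that $\widehat P=Q_{3-j}$ with probability at least $1/2$. This event has probability at least $1/2-\delta$ for some value $P\et$ of $\gP_{j}$. On it, $\ell(P\et,\widehat P)\ge C\ell(P\et,\sM)+(B-C)s^{p}$. Finally $s^{p}\ge c_{1}n^{-2p/d}$, where $c_{1}>0$ depends on $p,L$ and $\delta$ only.

\subsection{Proof of Proposition~\ref{prop-rem}}\label{sect-pf-rem}
We use Assouad's method. Let $x_{1},x_{1}',\ldots,x_{k},x_{k}'$ be orthogonal vectors of norm $1/2$, and $\theta=\sqrt{k/(4n)}\le1$. For $\omega\in\{-1,1\}^{k}$, let $Q_{\omega}$ give mass $(1+\theta\omega_{i})/(2k)$ to $x_{i}$ and $(1-\theta\omega_{i})/(2k)$ to $x_{i}'$. If $\Delta$ denotes the Hamming distance, then
\[
\ell(Q_{\omega},Q_{\omega'})=2^{-p/2}\|Q_{\omega}-Q_{\omega'}\|=2^{-p/2}\,\frac{\theta\,\Delta(\omega,\omega')}{k}.
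\]
Given $\widehat P$, let $\widehat\omega$ minimize $W_{p}(Q_{\omega},\widehat P)$. The triangle inequality gives $\ell(Q_{\omega},\widehat P)\ge2^{-p}\ell(Q_{\omega},Q_{\widehat\omega})$.

When $\Delta(\omega,\omega')=1$, the Hellinger affinity between $Q_{\omega}$ and $Q_{\omega'}$ is at least $1-\theta^{2}/k=1-1/(4n)$. The affinity between their $n$-th powers is then at least $3/4$, so the total variation distance between these powers is at most $\sqrt{1-9/16}<2/3$. Under the uniform prior on $\omega$, each coordinate of $\widehat\omega$ is therefore wrong with probability at least $1/6$. The Bayes risk of $\widehat P$ is thus at least $2^{-3p/2}\theta/6$, which is the announced bound.

\end{document}
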